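\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fK}{\mathfrak K}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\U}{\mathbf U}
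\newcommand{\Ip}{\mathfrak I(\pi)}
\newcommand{\br}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\eps}{\varepsilon}
\title{Quantitative and modular unicity of types for supercuspidals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $F$ is a non-Archimedean local field, with ring of integers $\oo_F$ and residue field $k$ of cardinality $q$ and characteristic $p$. We fix $N>1$ and put $G=\GL_N(F)$ and $K=\GL_N(\oo_F)$. Representations are smooth, and they are complex unless another coefficient field is named. We write $\br{\tau}{\pi}{H}=\dim\Hom_H(\tau,\pi)$, and $\Ip$ for the set of unramified twists of an irreducible cuspidal representation $\pi$ of $G$.

\begin{defi}\label{type} An irreducible representation $\tau$ of $K$ is a \textbf{type} for $\Ip$ if the irreducible representations $\pi'$ of $G$ with $\Hom_K(\tau,\pi')\neq0$ are exactly the members of $\Ip$.
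\end{defi}

Pa\v sk\=unas \cite{pas} proved that a supercuspidal $\pi$ has exactly one type $\tau_\pi$, and that $\br{\tau_\pi}{\pi}{K}=1$. We determine by how much the other constituents of $\pi|_K$ fail to be types. If $\vol K=1$, the Plancherel formula reads $\dim\tau=\int\br{\tau}{\pi'}{K}\,d\pi'$. Taking $\tau=\tau_\pi$ shows that $\Ip$ has measure $\dim\tau_\pi$. The share of the integral carried by $\Ip$ is therefore
$$w(\tau)=\frac{\br{\tau}{\pi}{K}\dim\tau_\pi}{\dim\tau}.$$
It equals $1$ for a type, so unicity follows from $w(\tau)<1$ for $\tau\not\cong\tau_\pi$. Let $c(\pi)$ be the infimum of $1/w(\tau)$ over the irreducible constituents $\tau\not\cong\tau_\pi$ of $\pi|_K$.

Let $E$ be the field attached to a simple type in $\pi$, and let $t=N/e(E|F)$. For complex $\pi$, this is the number of unramified characters $\chi$ with $\pi\otimes\chi\cong\pi$ \cite{bk}(6.2.5). The main theorem is the following.

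\begin{thm}\label{main} Let $\pi$ be an irreducible supercuspidal representation of $G$. Every irreducible representation $\tau\not\cong\tau_\pi$ of $K$ satisfies
$$\dim\tau\ \ge\ q\,\br{\tau}{\pi}{K}\dim\tau_\pi .$$
More precisely, the infimum $c(\pi)$ is attained, and:
\begin{itemize}
\item[(i)] If $t=1$, then $c(\pi)=q$.
\item[(ii)] If $t>1$ and $d$ is the largest proper divisor of $t$, then
$$\frac{q^t-1}{q^d-1}\le c(\pi)\le\frac{q^t-1}{q-1},$$
with equality on the left if $[E:F]=N$. The exact value is $1/\mu_\sigma$, where $\sigma$ is the cuspidal representation of a finite general linear group occurring in the simple type, and $\mu_\sigma$ is given by Definition \ref{mu}.
\end{itemize}
\end{thm}

Every divisor $t$ of $N$ occurs with $[E:F]=N$, so the lower bounds are optimal for all $F$, $N$ and $t$. When $t$ is composite and $[E:F]<N$, we do not evaluate $\mu_\sigma$ in closed form.

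\begin{cor}\label{many} If an irreducible representation of $K$ occurs only in supercuspidal irreducible representations of $G$, then it occurs either in one inertial class or in at least $q$ of them.
\end{cor}

The same tools settle the unicity problem for $\ell$-modular representations, where there are exceptions.

\begin{thm}\label{modular} Let $R$ be an algebraically closed field of characteristic $\ell\neq0,p$, and let $\pi$ be an irreducible cuspidal $R$-representation of $G$, not necessarily supercuspidal.
\begin{itemize}
\item[(i)] If $[E:F]<N$, there is exactly one type for $\Ip$, up to isomorphism.
\item[(ii)] If $[E:F]=N$, let $k_E$ be the residue field of $E$. The isomorphism classes of types for $\Ip$ are in bijection with those orbits of $k_E^\times$ on the non-zero $k$-subspaces of $k_E$ whose length is $\ell^j$ for some $j\ge0$.
\end{itemize}
Thus unicity fails if and only if $[E:F]=N$ and $(q^t-1)/(q^a-1)$ is a power of $\ell$ for some proper divisor $a$ of $t$.
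\end{thm}

For example, if $G=\GL_2(\mathbb Q_3)$, $\ell=2$ and $E$ is unramified quadratic, there are exactly two types.

The unicity problem goes back to Henniart \cite{hen}, who treated $N=2$. After \cite{pas} it was studied for special linear groups and in depth zero by Latham \cite{lat1,lat2}, for tame supercuspidals by Latham and Nevins \cite{ln}, for certain non-cuspidal components by Nadimpalli \cite{nad1,nad2}, and for inner forms of $G$ by Yamamoto \cite{yam} and Xie \cite{xie}. These works ask which complex representations are typical. To our knowledge, neither a uniform gap nor the modular case has been obtained before. We do not treat non-cuspidal components.

Three ideas are taken from \cite{pas}: the division of the Mackey components into two kinds (A) and (B), the perturbation of a simple character in one block of $\U^1/\U^2$, and the descent to the centraliser of an approximation $\gamma$ to $\beta$. The uniqueness theorem of \cite{pas} is not used. To show that $\tau$ is not a type, one perturbation of one Mackey component suffices. To bound $w(\tau)$ we have to perturb all components at once and avoid counting any part of the spectrum twice. We do this by constructing a family of mutually orthogonal elements of the Hecke algebra. Their orthogonality comes from reconstructing a lattice chain from the lattice $\oo_F^N$ and a single endomorphism.

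Section \ref{prelim} recalls what we need from \cite{bk}, and section \ref{key} expresses $w(\tau)$ as a sum over the conjugates of the simple type. Section \ref{finite} solves the analogous problem for finite groups. The two kinds of terms are treated in sections \ref{secA} and \ref{secB}. The constant $q$ for $t=1$ needs a further argument, given in section \ref{ram}. Theorem \ref{main} is assembled in section \ref{gap}, and Theorem \ref{modular} is proved in section \ref{mod}.

\section{Notation and Preliminaries}\label{prelim}
Let $V=F^N$, $A=\End_F(V)$ and $\Lambda=\oo_F^N$, so that $K=\Aut(\Lambda)$. Fix a character $\psi_F$ of $F$ which is trivial on $\pp_F$ but not on $\oo_F$, and put $\psi_A=\psi_F\circ\tr$. Uniformisers are denoted by $\varpi$.

\subsection{Lattice chains}
A lattice chain $\cL=(L_i)_{i\in\mathbb Z}$ is regarded as a set of lattices; its numbering is defined up to a shift. It has a hereditary order $\fA$ with radical $\fP$, groups $\U(\fA)=\fA^\times$ and $\U^j(\fA)=1+\fP^j$, and a stabiliser $\fK(\fA)$ in $G$. We put $V_i=L_i/L_{i+1}$. For $c\in\fP^{-1}$, the formula $\psi_c(u)=\psi_A(c(u-1))$ defines a character of $\U^1(\fA)/\U^2(\fA)$, which is trivial if $c\in\fA$.

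We always number a chain so that $\Lambda\subseteq L_0$ and $\Lambda\not\subseteq L_1$. Let $W_i$ be the image of $\Lambda\cap L_i$ in $V_i$. It is a $k$-subspace, and $W_0\ne0$.

\begin{defi} The chain $\cL$ is \textbf{tight} if $W_0=V_0$, and \textbf{outer} if $\Lambda\notin\cL$. The \textbf{break} of an outer chain is the least $i\ge0$ with $W_i\neq V_i$. An outer chain with break $i$ has \textbf{property (A)} if $W_i\neq0$, and \textbf{property (B)} if $W_i=0$.
\end{defi}

The break exists, since otherwise $\Lambda=L_0$, and it satisfies $\Lambda+L_i=L_0$. A chain with property (B) is tight. By Nakayama's lemma, a tight outer chain has $\oo_F$-period greater than $1$.

\subsection{Simple characters}
Let $[\fA,\cdot,0,\gamma]$ be a simple stratum. Let $B_\gamma$ be the centraliser of $\gamma$ in $A$, $\fB_\gamma=\fA\cap B_\gamma$ and $\fQ_\gamma^j=\fP^j\cap B_\gamma$. We write $\oo_\gamma$, $\varpi_\gamma$, $k_\gamma$ for the integers, a uniformiser and the residue field of $F[\gamma]$. We choose $\psi_{F[\gamma]}$ and define $\psi_{B_\gamma}$ as we did for $F$ and $A$. The stratum gives groups $H^1_\gamma\subseteq J^1_\gamma\subseteq\U^1(\fA)$ and a set $\mathcal C(\fA,\gamma)$ of simple characters of $H^1_\gamma$. Put $H^2_\gamma=H^1_\gamma\cap\U^2(\fA)$. The invariant $k_0(\gamma,\fA)$ is a negative integer or $-\infty$. We also count the trivial character of $\U^1(\fA)$ as simple, with $\gamma=0$, $k_0=-\infty$ and $H^1_\gamma=J^1_\gamma=\U^1(\fA)$.

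Let $\theta\in\mathcal C(\fA,\gamma)$. We use the following facts from \cite{bk}; most are also recalled in \cite{pas}\S2.
\begin{itemize}
\item[(S1)] $H^1_\gamma\cap B_\gamma=\U^1(\fB_\gamma)$. The group $\fK(\fB_\gamma)J^1_\gamma$ normalises $H^1_\gamma$ and $\theta$, and the intertwining of $\theta$ is $J^1_\gamma B_\gamma^\times J^1_\gamma$. See (3.1.15), (3.3.1), (3.3.2).
\item[(S2)] The representation of $J^1_\gamma$ induced by $\theta$ is a multiple of an irreducible representation $\eta$. For $b\in B_\gamma^\times$, the space of intertwining operators between $\eta$ and its $b$-conjugate has dimension one. See (5.1.1), (5.1.8).
\item[(S3)] There is a $(B_\gamma,B_\gamma)$-bimodule map $s_\gamma:A\to B_\gamma$ with $\psi_A(ab)=\psi_{B_\gamma}(s_\gamma(a)b)$ for $a\in A$, $b\in B_\gamma$. For every hereditary order normalised by $F[\gamma]^\times$, with radical $\fP'$, we have $s_\gamma(\fP'^j)=\fP'^j\cap B_\gamma$ for all $j$. See (1.3.4).
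\item[(S4)] If $k_0(\gamma,\fA)\le-2$, then $H^1_\gamma=\U^1(\fB_\gamma)H^2_\gamma$, and the intertwining of $\theta|_{H^2_\gamma}$ is still $J^1_\gamma B_\gamma^\times J^1_\gamma$. If also $\gamma\notin F$, then $\mathcal C(\fA,\gamma)$ is stable under multiplication by the characters of $\U^1(\fB_\gamma)/\U^2(\fB_\gamma)$ which factor through $\det_{B_\gamma}$. See (3.1.15), (3.2.5), (3.3.2).
\item[(S5)] If $k_0(\beta,\fA)=-1$, then every member of $\mathcal C(\fA,\beta)$ has the form $\theta_0\psi_{\beta-\gamma}$, where $\theta_0\in\mathcal C(\fA,\gamma)$, $k_0(\gamma,\fA)\le-2$, $H^1_\gamma=H^1_\beta$ and $\beta-\gamma\in\fP^{-1}$. Moreover $s_\gamma(\beta-\gamma)\in\delta+\fB_\gamma$ for a simple stratum $[\fB_\gamma,1,0,\delta]$. See (2.4.1), (3.2.1), (3.2.3); if $\beta\in\fP^{-1}$ we take $\gamma=0$.
\item[(S6)] If $\fA'$ is another hereditary order normalised by $F[\gamma]^\times$, then $[\fA',\cdot,0,\gamma]$ is simple, and some member of $\mathcal C(\fA',\gamma)$, the transfer of $\theta$, agrees with $\theta$ where both are defined. See (1.4.13), (3.6.1).
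\end{itemize}

\subsection{Supercuspidal representations}\label{sc}
A simple character $\theta\in\mathcal C(\fA,\beta)$ is \emph{maximal} if $L_{i+1}=\varpi_EL_i$ for all $i$, where $E=F[\beta]$. For such a character we drop the subscript $\beta$, and put $J=\U(\fB)J^1$, $n=N/[E:F]$ and $t=N/e(E|F)$. Each $V_i$ has $q^t$ elements, and
$$\Gamma=J/J^1\cong\Aut_{k_E}(V_i)\cong\GL_n(k_E).$$
The representation $\eta$ extends to a representation $\kappa$ of $J$ intertwined by all of $B^\times$ \cite{bk}(5.2.2).

Every irreducible supercuspidal $\pi$ is compactly induced from an extension to $E^\times J$ of some $\lambda=\kappa\otimes\sigma$, where $\theta$ is maximal and $\sigma$ is an irreducible cuspidal representation of $\Gamma$. Every such $\lambda$ arises in this way. Its intertwining is $E^\times J$, and the irreducible representations containing it are the members of $\Ip$. See \cite{bk}\S6.2 and (8.4.1). If we conjugate so that $\Lambda\in\cL$, then $\tau_\pi=\Ind_J^K\lambda$ is a type and $\br{\tau_\pi}{\pi}{K}=1$, by \cite{pas} Proposition 3.1.

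\subsection{The setup}
A \emph{pair} consists of a lattice chain and a character of an open subgroup of the corresponding group $\U^1(\fA)$. The group $G$ acts on pairs. Two pairs \emph{meet} if their characters agree where both are defined. We call a pair tight, outer, and so on, if its chain is. If $\mathcal X$ is a set of pairs, $\mathcal X(\cL)$ is the subset of those with chain $\cL$.

Fix $\pi$, and let $\Theta$ be the $G$-orbit of $(\cL,\theta)$. By (S1) the stabiliser of this pair is $E^\times J$. So each $x\in\Theta$ determines a conjugate $(J_x,\lambda_x)$ of $(J,\lambda)$. When one $x$ is under discussion we take it as the base point $(\cL,\theta)$, conjugating all auxiliary data accordingly. Mackey's formula reads
\begin{equation}\label{mackey}
\pi|_K\cong\bigoplus_{x\in K\backslash\Theta}\Ind_{J_x\cap K}^K\lambda_x .
\end{equation}
Since $E^\times$ is transitive on $\cL$, the pairs which are not outer form one $K$-orbit. It contributes $\tau_\pi$, and no other summand contains $\tau_\pi$.

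\section{Key}\label{key}
Take the Haar measure with $\vol K=1$. Locally constant functions of compact support act on $L^2(G)$ by left convolution. Products, norms and inequalities of such functions refer to these operators. An irreducible representation $\xi$ of a compact open subgroup $H$ gives an orthogonal projection $e_\xi$, supported on $H$, with $e_\xi(h)=\dim\xi\,\tr\xi(h^{-1})/\vol H$. If $H'$ is open in $H$, then Schur orthogonality gives
\begin{equation}\label{restr}
e_\xi|_{H'}=\sum_{\xi'}\frac{\br{\xi'}{\xi}{H'}\dim\xi}{[H:H']\dim\xi'}\;e_{\xi'},
\end{equation}
where $\xi'$ runs over the irreducible representations of $H'$. For a pair $x$, let $e_x$ be the projection attached to its character. If $x$ and $x'$ do not meet, then $e_xe_{x'}=0$. For $x\in\Theta$ we have $e_{\lambda_x}\le e_x$.

Until section \ref{gap} we fix an irreducible representation $\tau\not\cong\tau_\pi$ of $K$, and put
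$$\omega(f)=\frac{(f*e_\tau,e_\tau)}{(e_\tau,e_\tau)}=\frac1{\dim\tau}\int_Kf(g)\tr\tau(g)\,dg,$$
where $(\,,)$ is the inner product of $L^2(G)$. For a set $\mathcal X$ of pairs, put $\omega(\mathcal X)=\sum_{x\in\mathcal X}\omega(e_x)$.

\begin{prop}\label{weight}
\begin{itemize}
\item[(i)] The functional $\omega$ is positive, and $\omega(f)$ depends only on $f|_K$.
\item[(ii)] If $0\le f_j\le1$ and $f_jf_l=0$ for $j\neq l$, then $\sum_j\omega(f_j)\le1$.
\item[(iii)] $w(\tau)=\sum_x\omega(e_{\lambda_x})$, where $x$ runs over the outer members of $\Theta$.
\end{itemize}
\end{prop}
\begin{proof} Part (i) is clear from the two formulae for $\omega$. In (ii), every finite sum of the $f_j$ is at most $1$. For (iii), note that $\dim\tau_\pi=\dim\lambda/\vol J$, so
$$\omega(e_{\lambda_x})=\vol(J_x\cap K)\,\br{\tau}{\lambda_x}{J_x\cap K}\,\frac{\dim\tau_\pi}{\dim\tau}.$$
The $K$-orbit of $x$ has $1/\vol(J_x\cap K)$ elements. Now use \eqref{mackey}.
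\end{proof}

\section{Cuspidal representations of finite groups}\label{finite}
In this section $t>1$, $\Gamma=\GL_n(k_E)$ acts on $\mathcal V=k_E^n$, and $\sigma$ is an irreducible cuspidal representation of $\Gamma$.

\begin{defi}\label{mu} For an irreducible representation $\xi$ of a subgroup $H$ of $\Gamma$, put
$$\mu(\xi)=\frac{\br{\xi}{\sigma}{H}\dim\sigma}{[\Gamma:H]\dim\xi},\qquad \mu(H)=\max_\xi\mu(\xi).$$
Let $\mu_\sigma$ be the maximum of $\mu(H)$ over the stabilisers $H$ of the proper non-zero $k$-subspaces of $\mathcal V$.
\end{defi}
Note that $\mu(\xi)$ depends only on $\Ind_H^\Gamma\xi$.

\begin{lem}\label{orbit} If $H\subseteq H'$, then $\mu(H)\le\mu(H')$. For every non-zero $v\in\mathcal V$,
$$\frac1{[\Gamma:H]}\le\mu(H)\le\frac{|Hv|}{q^t-1}.$$
\end{lem}
\begin{proof} The lower bound follows on taking $\xi\subseteq\sigma|_H$. Let $p_H$ be the projection of $L^2(\Gamma)$ onto $L^2(H)$. As in \eqref{restr}, the $\mu(\xi)$ are the eigenvalues of $p_He_\sigma p_H$ on $L^2(H)$. Hence $\mu(H)=\|e_\sigma p_He_\sigma\|$ is the maximum of $\|\varphi|_H\|^2/\|\varphi\|^2$ over the non-zero functions $\varphi(g)=\tr(\sigma(g^{-1})T)$, with $T$ a linear operator on the space of $\sigma$. This proves monotonicity.

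The restriction of $\sigma$ to the stabiliser $P_v$ of $v$ is irreducible \cite{gel}. Taking $\sigma$ unitary, Schur orthogonality on $P_v$ gives
$$\sum_{h\in gP_v}|\varphi(h)|^2=\frac{|P_v|}{\dim\sigma}\tr(T^*T),$$
which is independent of $g$. There are $q^t-1$ cosets $gP_v$, and $H$ meets $|Hv|$ of them.
\end{proof}

For $0<a<n$, let $P_a$ be the stabiliser of $k_E^a\subset\mathcal V$. The next proof uses the characters which define the degenerate Whittaker models studied in \cite{gh}.

\begin{lem}\label{euclid} If $a$ does not divide $n$, then $\mu(P_a)\le\mu(P_{a'})$ for some $0<a'<a$.
\end{lem}
\begin{proof} Choose $\xi$ with $\mu(\xi)=\mu(P_a)$, and a non-trivial additive character $\psi$ of $k_E$. For $j\ge1$ with $ja<n$, consider block upper triangular matrices with blocks of sizes $(a,\dots,a,n-ja)$. Let $Q_j$ be the group of those whose first $j$ diagonal blocks are equal, and $N_j$ the subgroup with identity diagonal blocks. Put $N_0=1$. Let $A_j$ be the unipotent radical of $P_{ja}$. It is an abelian normal subgroup of $Q_j$, and $N_j=N_{j-1}A_j$.

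Suppose that $\xi$ is induced from a representation $\xi_j$ of $Q_j$ on which $N_{j-1}$ acts by
$$u\mapsto\psi(\tr u_{12}+\dots+\tr u_{j-1,j}).$$
This holds for $j=1$. A character of $A_j$ occurring in $\xi_j$ is trivial on $A_j\cap N_{j-1}$. So it is $u\mapsto\psi(\tr(u_{j,j+1}y))$ for an $(n-ja)\times a$ matrix $y$. Since $\xi_j$ occurs in the cuspidal representation $\sigma$, we have $y\neq0$. By Clifford theory, $\xi_j$ is induced from the stabiliser $S$ of this character, acting on the corresponding eigenspace. An element of $Q_j$ with diagonal blocks $(g_1,\dots,g_1,g')$ lies in $S$ if and only if $g'y=yg_1$.

If $a'=\dim\ker y>0$, then $S$ stabilises the subspace $\ker y$ of $k_E^a$. Hence $\mu(\xi)\le\mu(S)\le\mu(P_{a'})$, and $a'<a$. If $y$ is injective, then $n-ja\ge a$, and the inequality is strict because $a\nmid n$. After conjugation we may take $y=\binom I0$. Then $S=Q_{j+1}$, and our supposition holds for $j+1$. This cannot go on indefinitely.
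\end{proof}

\begin{prop}\label{finitebound} Let $d$ be the largest proper divisor of $t$. Then
$$\frac{q-1}{q^t-1}\le\mu_\sigma\le\frac{q^d-1}{q^t-1},$$
with equality on the right if $n=1$.
\end{prop}
\begin{proof} Let $H$ stabilise a proper non-zero $k$-subspace, and let $W'$ be a minimal non-zero $H$-stable $k$-subspace of it. If $k_EW'=\mathcal V$, then $\mathcal V$ is the sum of the isomorphic simple $k[H]$-modules $cW'$, $c\in k_E^\times$. So $\dim_kW'$ is a proper divisor of $t$, and we apply Lemma \ref{orbit} with $v\in W'$. Otherwise $H$ lies in a conjugate of some $P_a$. By Lemma \ref{euclid}, $\mu(H)\le\mu(P_{a'})$ for a proper divisor $a'$ of $n$. Then $\dim_kk_E^{a'}$ is a proper divisor of $t$, and we apply Lemma \ref{orbit} with $v\in k_E^{a'}$.

The remaining claims follow from the lower bound in Lemma \ref{orbit}, applied to the stabiliser of a $k$-line and, if $n=1$, to that of the subfield with $q^d$ elements.
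\end{proof}

\section{Chains with property (A)}\label{secA}
For a representation $X$ of a group containing $J$, put $\cF(X)=\Hom_{J^1}(\kappa,X)$. This is a representation of $\Gamma$, and by (S2) the $\theta$-eigenspace of $X$ is $\kappa\otimes\cF(X)$.

Suppose that $x=(\cL,\theta)$ has property (A), with break $i$. Let $H$ be the stabiliser of $W_i$ in $\Gamma$, and $J'$ its inverse image in $J$. Then $J\cap K\subseteq J'$. As $\kappa|_{J^1}$ is irreducible, the representations $\kappa\otimes\xi$ of $J'$, for $\xi$ irreducible on $H$, are irreducible and distinct. So by \eqref{restr} the function
\begin{equation}\label{fx}
f_x=e_\lambda|_{J'}=\sum_\xi\mu(\xi)\,e_{\kappa\otimes\xi}
\end{equation}
satisfies $0\le f_x\le\mu_\sigma$ and $\omega(f_x)=\omega(e_{\lambda_x})$. If $x\in\Theta$ has property (B), we put $f_x=e_x$. In both cases $f_x=f_xe_x=e_xf_x$.

\begin{prop}\label{orthA} If $x\ne x'$ are outer members of $\Theta$, then $f_xf_{x'}=0$.
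\end{prop}
\begin{proof} We may assume that $x$ and $x'$ meet. By (S1), after conjugating $\beta$ by an element of $J^1$, we have $x'=bx$ with $b\in B^\times$. We mark the objects attached to $x'$ with a prime, writing $J^{1\prime}=bJ^1b^{-1}$. Both chains consist of $\oo_E$-lattices. If $L_0=L'_0$ then $b\in\fK(\fB)$ and $x=x'$. So, exchanging $x$ and $x'$ if necessary, we may assume $L_0\not\subseteq L_0'$. The exchange is harmless because $f_x$ and $f_{x'}$ are self-adjoint.

Choose an $E$-basis with $L_0=\bigoplus\oo_Ev_j$ and $L_0'=\bigoplus\pp_E^{a_j}v_j$. The image $S$ of $L_0\cap L_0'$ in $V_0$ is spanned over $k_E$ by the $v_j$ with $a_j\le0$. It is a proper subspace, and it contains $W_0\ne0$. Thus $x$ has property (A), with break $0$. The unipotent radical $\cU$ of the stabiliser of $S$ in $\Gamma$ fixes $S$ pointwise, so $\cU\subseteq H$. Each element of $\cU$ lifts to a matrix $u$ such that $u-1$ has integral entries, supported in the positions $(j,l)$ with $a_j\le0<a_l$. Such a $u$ lies in $\U(\fB)\cap\U^1(\fB')\subseteq J\cap J^{1\prime}$.

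We now adapt the proof of \cite{bk}(5.3.2). Let $T:\kappa'\to\kappa$ be a non-zero $(J\cap bJb^{-1})$-map. By (S2) it spans the space of $(J^1\cap J^{1\prime})$-maps. Let $X$ be any smooth representation of $G$, and $\alpha'\in\Hom_{J^{1\prime}}(\kappa',X)$. The map $e_x\alpha':\kappa'\to\kappa\otimes\cF(X)$ commutes with $J\cap J^{1\prime}$. Hence it equals $T\otimes\alpha$ for some $\alpha\in\cF(X)$, and for $u$ as above
$$\kappa(u)T\otimes u\alpha=T\kappa'(u)\otimes\alpha=\kappa(u)T\otimes\alpha .$$
So $\alpha$ is fixed by $\cU$. The images of the maps $\alpha'$ span $e_{x'}X$, and therefore
$$e_xe_{x'}X\subseteq\kappa\otimes\cF(X)^{\cU}.$$
Since $\sigma$ is cuspidal, no $\xi$ with $\mu(\xi)\ne0$ has a non-zero $\cU$-fixed vector. By \eqref{fx}, $f_x$ kills this space. Hence $f_xe_{x'}=0$.
\end{proof}

\section{Chains with property (B)}\label{secB}
In this section $\theta$ is any maximal simple character with $E\neq F$, and $\Theta$ is the orbit of $(\cL,\theta)$. The condition $E\ne F$ holds whenever $\Theta$ has a tight outer member.

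\subsection{Perturbations of $\theta$}
Suppose that $\theta_0\in\mathcal C(\fA,\gamma)$ and $k_0(\gamma,\fA)\le-2$. Using (S3), fix $\eps\in\fA$ with $s_\gamma(\eps)=1$, and put
$$\theta_y=\theta_0\psi_{y\eps}\qquad(y\in\fQ_\gamma^{-1}).$$
For $h\in\fQ_\gamma$ we have $\psi_{y\eps}(1+h)=\psi_{B_\gamma}(yh)$. By (S4), $y\mapsto\theta_y$ identifies $\fQ_\gamma^{-1}/\fB_\gamma$ with the set of characters of $H^1_\gamma$ which agree with $\theta_0$ on $H^2_\gamma$. The group $J^1_\gamma$ fixes each $\theta_y$, and $b\in\fK(\fB_\gamma)$ takes $\theta_y$ to $\theta_{byb^{-1}}$.

\begin{lem}\label{decomp} We can choose $\gamma$, $\theta_0$ and $\delta\in B_\gamma$ so that $H^1_\gamma=H^1$, $\theta=\theta_\delta$ and $\delta L_i=L_{i-1}$ for all $i$.
\end{lem}
\begin{proof} If $k_0(\beta,\fA)=-1$, this is (S5). Otherwise take $\gamma=\beta$, $\delta=\varpi_E^{-1}$ and $\theta_0=\theta\psi_{\delta\eps}^{-1}$. This character is simple by (S4), because $\det_B(1+h)\equiv1+\tr_Bh$ modulo $\pp_E^2$ for $h\in\fQ$.
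\end{proof}

Fix such a choice, and let $m$ be the $\oo_\gamma$-period of $\cL$. An element $y\in\fQ_\gamma^{-1}$ induces $k_\gamma$-linear maps $y_l:V_l\to V_{l-1}$. These can be prescribed freely for $m$ consecutive indices, and they determine $y$ modulo $\fB_\gamma$. Similarly $h\in\fQ_\gamma$ induces maps $h_l:V_l\to V_{l+1}$. If $\bar\psi$ is the character of $k_\gamma$ induced by $\psi_{F[\gamma]}$, then
\begin{equation}\label{pairing}
\psi_{B_\gamma}(yh)=\bar\psi\Big(\sum_{l\bmod m}\tr(y_lh_{l-1})\Big).
\end{equation}
Let $Y_i(y)=\varpi_\gamma y_{i-m+1}\cdots y_{i-1}y_i$ be the endomorphism of $V_i$ induced by $\varpi_\gamma y^m$. Its characteristic polynomial $\phi_y$ over $k_\gamma$ is independent of $i$. All the $y_l$ are bijective if and only if $\phi_y(0)\neq0$.

\begin{lem}\label{meet} Suppose that $g_1(\cL,\theta_y)$ meets $g_2(\cL,\theta_{y'})$. After multiplying $g_1$ and $g_2$ on the right by elements of $J^1_\gamma$, we have $g_2=g_1b$ with $b\in B_\gamma^\times$, and there exists
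$$Z\in(y+\fB_\gamma)\cap b(y'+\fB_\gamma)b^{-1}.$$
Moreover $\phi_y=\phi_{y'}$.
\end{lem}
\begin{proof} The element $g_1^{-1}g_2$ intertwines $\theta_0|_{H^2_\gamma}$, so (S4) gives the first claim. Since $b$ intertwines $\theta_0$, we get $\psi_{B_\gamma}((y-by'b^{-1})h)=1$ for all $h\in\fQ_\gamma\cap b\fQ_\gamma b^{-1}$. The annihilator of this lattice is $\fB_\gamma+b\fB_\gamma b^{-1}$, so $Z$ exists. The characteristic polynomial of $\varpi_\gamma Z^m$ over $F[\gamma]$ is integral, and it reduces both to $\phi_y^m$ and to $\phi_{y'}^m$.
\end{proof}

\begin{lem}\label{central} The group $E^\times\U^1(\fA)$ contains $F[\gamma]^\times$ and $\delta$. If $Y=Y_i(\delta)$, then $k_\gamma[Y]=k_E$ in $\End_k(V_i)$.
\end{lem}
\begin{proof} Let $C$ be the group of $b\in\fK(\fB_\gamma)$ which commute with $\delta$ modulo $\U^1(\fB_\gamma)$. Since $\delta+\fB_\gamma=\delta\U^1(\fB_\gamma)$, Lemma \ref{meet} shows that the stabiliser $E^\times J$ of $(\cL,\theta)$ equals $CJ^1_\gamma$. So $F[\gamma]^\times$ and $\delta$ lie in $E^\times J$, and they are central in its image modulo $\U^1(\fA)$. That image is $\varpi_E^{\mathbb Z}\times\GL_n(k_E)$, whose centre is the image of $E^\times$. This proves the first claim, and gives $k_\gamma[Y]\subseteq k_E$.

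An element of $\U(\fB_\gamma)/\U^1(\fB_\gamma)$ is a periodic family of automorphisms $b_l$ of the $V_l$. It commutes with $\delta$ if and only if $b_{l-1}=\delta_lb_l\delta_l^{-1}$ for all $l$. So the image of $C\cap\U(\fB_\gamma)$ in $\Aut_{k_\gamma}(V_i)$ is the centraliser of $Y$. This image is also $\Aut_{k_E}(V_i)$, and comparing centres gives $k_\gamma[Y]=k_E$.
\end{proof}

\subsection{Orthogonality and counting}
Let $\Theta^*$ be the union of the $G$-orbits of the pairs $(\cL,\theta_y)$ with $\phi_y(0)\neq0$ and $\phi_y\neq\phi_\delta$. By Lemma \ref{meet}, no member of $\Theta^*$ meets a member of $\Theta$.

\begin{prop}\label{rigid} Distinct tight members of $\Theta\cup\Theta^*$ do not meet.
\end{prop}
\begin{proof} Suppose that two tight members meet. Apply Lemma \ref{meet}, and replace $Z$ by $g_1Zg_1^{-1}$. For either of the two chains, $Z$ induces bijections on the graded pieces, so $ZL_l=L_{l-1}$ for all $l$. Tightness gives $L_0=\Lambda+Z^{-1}L_0$. Since $L_l\subseteq\Lambda$ for large $l$, iteration yields
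$$L_0=\sum_{j\ge0}Z^{-j}\Lambda .$$
Thus $Z$ and $\Lambda$ determine the chain, and the two chains are equal. Hence $b\in\fK(\fB_\gamma)$, so the two characters have the same domain. As they meet, they are equal.
\end{proof}

Now suppose that $\cL$ is tight and outer, with break $i\ge1$. Put
$$\cK=\{u\in\U^1(\fA):(u-1)L_{i-1}\subseteq(\Lambda\cap L_i)+L_{i+1}\}.$$
This group contains $\U^2(\fA)$. It contains $\U^1(\fA)\cap K$, because $L_{i-1}=(\Lambda\cap L_{i-1})+L_i$. We call two pairs with chain $\cL$ \emph{equivalent} if their characters have the same domain and agree on its intersection with $\cK$. Equivalent pairs $x$ have the same value of $\omega(e_x)$.

\begin{prop}\label{count} Suppose that $W_i=0$ or that $k_E=k$, and put $r=\dim_kV_i/W_i$.
\begin{itemize}
\item[(i)] The pairs equivalent to $(\cL,\theta)$ are the $(\cL,\theta_y)$ such that $y_l=\delta_l$ for $l\not\equiv i\pmod m$, and $y_i=\delta_i$ on $W_i$.
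\item[(ii)] If $k_E=k$, only one of these pairs lies in $\Theta$.
\item[(iii)] $\omega(\Theta^*(\cL))\ge(q^r-2)\,\omega(\Theta(\cL))$.
\end{itemize}
\end{prop}
\begin{proof} In both cases $W_i$ is a $k_\gamma$-subspace, so (i) follows from \eqref{pairing}. The map $y\mapsto Y_i(y)$ therefore identifies the equivalence class with the set of $k_\gamma$-endomorphisms of $V_i$ which agree with $Y=Y_i(\delta)$ on $W_i$.

If $(\cL,\theta_y)\in\Theta$, then Lemma \ref{meet} gives $y\in b\delta b^{-1}+\fB_\gamma$ with $b\in\fK(\fB_\gamma)$. Multiplying $b$ by a power of $\delta$, we may take $b\in\U(\fB_\gamma)$. So $Y_i(y)$ is conjugate to $Y$.

If $k_E=k$, then $Y$ is a scalar by Lemma \ref{central}, and (ii) follows. Identify a complement to $W_i$ with $\mathbb F_{q^r}$. The endomorphisms $Y\cdot(1\oplus c)$, for $c\in\mathbb F_{q^r}\setminus\{0,1\}$, give $q^r-2$ members of $\Theta^*$ in the class.

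If $W_i=0$, then $r=t$. By Lemma \ref{central}, $Y$ is semisimple with centraliser $\Gamma$ in $\Aut_{k_\gamma}(V_i)$. Let $\nu$ be the number of its conjugates, so that the class has at most $\nu$ members in $\Theta$. There are $\nu|\Gamma|$ automorphisms in all. By Jordan decomposition, the number with characteristic polynomial $\phi_\delta$ is $\nu$ times the number of unipotent elements of $\Gamma$. Since $\Gamma$ contains $\mathbb F_{q^t}^\times$, it has at least $q^t-2$ elements which are not unipotent. So the class has at least $\nu(q^t-2)$ members in $\Theta^*$.

Any member of $\Theta(\cL)$ can serve as the base point. Summing over the equivalence classes gives (iii).
\end{proof}

\section{The totally ramified case}\label{ram}
In this section $t=1$. Then each $V_l$ is a line over $k=k_E$, every member of $\Theta\cup\Theta^*$ is tight, and every outer member has property (B). Propositions \ref{rigid} and \ref{count} give only $w(\tau)\le1/(q-1)$. To reach $1/q$ we must also use the perturbations with $\phi_y(0)=0$, and these need not be mutually orthogonal.

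Fix a lattice $M\in\cL$ and let $\cM=\{\varpi_\gamma^lM:l\in\mathbb Z\}$. Define $\delta^\flat\in\fQ_\gamma^{-1}$ by $\delta^\flat_l=0$ if $L_l\in\cM$, and $\delta^\flat_l=\delta_l$ otherwise. For each outer $x\in\Theta$ choose $g_x$ such that $x=g_x(\cL,\theta)$ and $g_xM$ is the lattice of $g_x\cL$ indexed by the break. This is possible because $E^\times$ is transitive on $\cL$. Put
$$x^\flat=g_x(\cL,\theta_{\delta^\flat}),\qquad\cM_x=g_x\cM .$$
Let $L(x)$ be the lattice which follows $g_xM$ in $g_x\cL$. By Proposition \ref{count}(i), $x^\flat$ is equivalent to $x$. Hence $\omega(e_{x^\flat})=\omega(e_x)$, and $x^\flat$ determines $x$ by Proposition \ref{count}(ii).

\begin{lem}\label{flat} If $x^\flat$ meets $x'^\flat$, then $\cM_x=\cM_{x'}$. If in addition either $\cM_x$ is not tight or $L(x)=L(x')$, then $x=x'$.
\end{lem}
\begin{proof} Apply Lemma \ref{meet}, noting that $J^1_\gamma$ fixes every lattice in $\cL$, and conjugate $Z$ and $F[\gamma]$ by $g_1$. Then the chains of $x$ and $x'$ are both $\oo_\gamma$-chains of period $m$, and $Z$ commutes with $\oo_\gamma$. Let $(L_l)$ be either of them, with break $i$. If $l\equiv i\pmod m$, then $ZL_l\subseteq L_l$. Otherwise $Z$ induces a bijection $V_l\to V_{l-1}$, so that
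\begin{equation}\label{neigh}
L_{l-1}=L_l+ZL_l,\qquad L_{l+1}=\{v\in L_l:Zv\in L_l\}.
\end{equation}

Let $j\equiv i\pmod m$ with $-m<j\le0$. Since $i\ge1$ we have $j+m\le i$, and so
\begin{equation}\label{Lzero}
\Lambda+\varpi_\gamma L_j=L_0 .
\end{equation}
The lattice $\oo_\gamma[Z]\Lambda+\varpi_\gamma L_j$ is $Z$-stable and lies between $L_0$ and $L_j$. By \eqref{neigh} it equals $L_j$. Nakayama's lemma gives
$$L_j=\oo_\gamma[Z]\Lambda .$$
The right side is the same for both chains, so $\cM_x=\cM_{x'}$.

For the second claim we show that the two chains are equal. If $m=1$, both equal $\cM_x$. If $m>1$, they share a lattice outside $\cM_x$. This is $L(x)$ when $L(x)=L(x')$. When $\cM_x$ is not tight, \eqref{Lzero} shows that $j\neq0$ and that $L_0$ is such a lattice. By \eqref{neigh} the chains then share a whole period, so they are equal. As in Proposition \ref{rigid} we get $x^\flat=x'^\flat$, and hence $x=x'$.
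\end{proof}

Let $\cN=(M_l)$ be a tight chain of the form $\cM_x$. It is outer. Let $a$ be its break, and $r$ the codimension of the image of $\Lambda\cap M_a$ in $M_a/M_{a+1}$. Suppose that $\cM_x=\cN$, where $x$ has chain $(L_l)$ and break $i$. By \eqref{Lzero}, $M_l=L_{ml}$. Since $\Lambda+L_i=L_0$ and $\Lambda\cap L_i\subseteq L_{i+1}$, we have $i=ma$, and $L(x)/M_{a+1}$ is a hyperplane in $M_a/M_{a+1}$ containing the image of $\Lambda\cap M_a$.

Divide the set $\{x:\cM_x=\cN\}$ into \emph{packets} according to the value of $L(x)$. There are at most $(q^r-1)/(q-1)$ of them. Select one packet for each such $\cN$, and call the other packets, and their members, \emph{spare}. Then:
\begin{itemize}
\item[(a)] as $x$ runs over one packet, the $e_{x^\flat}$ are mutually orthogonal;
\item[(b)] as $x$ runs over all outer members of $\Theta$ which are not spare, the $e_{x^\flat}$ are mutually orthogonal;
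\item[(c)] $\cN$ has at most $q^r-2$ spare packets.
\end{itemize}
Here (a) and (b) follow from Lemma \ref{flat}.

Suppose that some $\cN$ has a spare packet. Then $m\ge r\ge2$, and $F[\gamma]\neq F$ because $\cN$ is tight and outer. Let $\fA_M\supseteq\fA$ be the order of $\cM$, and $\vartheta\in\mathcal C(\fA_M,\gamma)$ the transfer of $\theta_0$. This is a maximal simple character, and $k_\gamma=k$. So section \ref{secB} applies to $(\cM,\vartheta)$. We write $\gamma'$, $\delta'$, $m'$, $\vartheta_y$, $\phi'_y$, $\Phi$, $\Phi^*$ for the objects corresponding to $\gamma$, $\delta$, $m$, $\theta_y$, $\phi_y$, $\Theta$, $\Theta^*$.

\begin{lem}\label{spare} In this situation:
\begin{itemize}
\item[(i)] For each $\cN$, the sum of $\omega(e_x)$ over the spare $x$ with $\cM_x=\cN$ is at most $\omega(\Phi^*(\cN))$.
\item[(ii)] If $x^*\in\Phi^*$ and $x$ is conjugate to any $(\cL,\theta_y)$, then $e_{x^*}e_x=0$.
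\end{itemize}
\end{lem}
\begin{proof} By (S1), the intertwining of $\theta_0$ in $\U^1(\fA)$ is $J^1_\gamma$. So by (S2), $\theta_0$ induces to a multiple of one irreducible representation $\rho$ of $\U^1(\fA)$. The domain of $\vartheta$ lies in $\U^1(\fA_M)\subseteq\U^1(\fA)$. By (S6) and Mackey's formula, $\rho$ contains $\vartheta$. Twisting, we see that $\rho\otimes\psi_{y\eps}$ is the only irreducible representation of $\U^1(\fA)$ containing $\theta_y$, and that it contains $\vartheta\psi_{y\eps}$. Consequently:
\begin{quote}
$(*)$ The $\theta_y$-eigenspace of $L^2(G)$ lies in the sum of the eigenspaces of the $\U^1(\fA)$-conjugates of $\vartheta\psi_{y\eps}$.
\end{quote}

(i) Take $y=\delta^\flat$. Then $y\eps\in\fA_M$, so $\vartheta\psi_{y\eps}=\vartheta$. The finite sum $\sum_{x'\in\Phi(\cN)}e_{x'}$ is a projection, by Proposition \ref{rigid}. By $(*)$ and (a), it dominates the sum of the $e_{x^\flat}$ over any one packet of $\cN$. So each packet contributes at most $\omega(\Phi(\cN))$. Now use (c) and Proposition \ref{count}(iii).

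(ii) We have $y\eps\in\fP^{-1}$, and $\vartheta\psi_{y\eps}=\vartheta_{\delta'+z}$ with $z=s_{\gamma'}(y\eps)$. By Lemma \ref{central}, $F[\gamma']^\times$ and $\delta'$ lie in $F[\gamma]^\times\U^1(\fA_M)\subseteq\fK(\fA)$. Hence $z\in\fP^{-1}$ by (S3), while $\delta'^{-1}\in\fP^m$. Since $m\ge2$, we get $\delta'+z\in\delta'\U^1(\fA)$. So $\varpi_{\gamma'}(\delta'+z)^{m'}$ and $\varpi_{\gamma'}\delta'^{m'}$ are elements of $\U(\fA)$ which act in the same way on every $V_l$. The $V_l$ filter the graded pieces of $\cM$, and so $\phi'_{\delta'+z}=\phi'_{\delta'}$. By Lemma \ref{meet}, no conjugate of $(\cM,\vartheta\psi_{y\eps})$ meets $x^*$. Now use $(*)$.
\end{proof}

\begin{prop}\label{tone} If $t=1$, then $w(\tau)\le1/q$.
\end{prop}
\begin{proof} Let $w^+$ be the sum of $\omega(e_x)$ over the outer $x\in\Theta$, so that $w(\tau)\le w^+$. Consider the projections attached to the following pairs:
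\begin{enumerate}
\item the outer members of $\Theta\cup\Theta^*$;
\item the $x^\flat$, for $x\in\Theta$ outer and not spare;
\item the members of $\Phi^*(\cN)$, for those $\cN$ which have a spare packet.
\end{enumerate}
Within each family they are mutually orthogonal, by Proposition \ref{rigid} and (b). The first family is orthogonal to the second by Lemma \ref{meet}, since $\phi_{\delta^\flat}(0)=0$. The third is orthogonal to both by Lemma \ref{spare}(ii).

The sum of $\omega$ over the first family is at least $(q-1)w^+$, by Proposition \ref{count}(iii). The sum over the other two is at least $w^+$, by Lemma \ref{spare}(i). Proposition \ref{weight}(ii) gives $qw^+\le1$.
\end{proof}

\section{The gap}\label{gap}
\begin{proof}[Proof of Theorem \ref{main}] Suppose that $t=1$. Proposition \ref{tone} gives $c(\pi)\ge q$. The plane $L_0/L_2$ over $k$ contains $q$ lines other than $L_1/L_2$, and $J$ permutes them. As $G$ is transitive on lattices, we may choose $x\in\Theta$ so that $\Lambda$ is the inverse image of one of these lines. Then $x$ is outer and $[J:J\cap K]\le q$. So the corresponding summand of \eqref{mackey} has dimension at most $q\dim\tau_\pi$. Any constituent $\tau$ of it satisfies $\tau\not\cong\tau_\pi$ and $w(\tau)\ge1/q$. This proves (i).

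Suppose that $t>1$, and let $\tau\not\cong\tau_\pi$. Let $\Theta_A$ and $\Theta_B$ be the subsets of $\Theta$ with properties (A) and (B). Let $\Theta_B^*$ be the subset of $\Theta^*$ with property (B); if $E=F$, then $\Theta_B$ is empty and we take $\Theta_B^*$ empty. The operators $\mu_\sigma^{-1}f_x$ for $x\in\Theta_A$, and $e_x$ for $x\in\Theta_B\cup\Theta_B^*$, lie between $0$ and $1$. They are mutually orthogonal by Propositions \ref{orthA} and \ref{rigid}, and because no member of $\Theta^*$ meets a member of $\Theta$. Propositions \ref{weight} and \ref{count}(iii) give
\begin{align*}
1&\ge\mu_\sigma^{-1}\sum_{x\in\Theta_A}\omega(f_x)+\omega(\Theta_B)+\omega(\Theta_B^*)\\
&\ge\mu_\sigma^{-1}\sum_{x\in\Theta_A}\omega(e_{\lambda_x})+(q^t-1)\sum_{x\in\Theta_B}\omega(e_{\lambda_x})\ \ge\ \mu_\sigma^{-1}w(\tau).
\end{align*}
The last step uses $\mu_\sigma^{-1}\le q^t-1$, from Proposition \ref{finitebound}.

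To see that the bound is attained, choose a subspace $W$, with stabiliser $H$, and a representation $\xi$ of $H$ such that $\mu(\xi)=\mu_\sigma$. Choose $x\in\Theta$ with $L_1\subset\Lambda\subset L_0$ and $W_0=W$. Then $x$ is outer, and $J\cap K$ is the inverse image of $H$. Let $\tau$ be a constituent of $\Ind_{J\cap K}^K(\kappa\otimes\xi)$. By \eqref{mackey}, $\tau\not\cong\tau_\pi$ and $\br{\tau}{\pi}{K}\ge\br{\xi}{\sigma}{H}$. Also
$$\frac{\dim\tau}{\dim\tau_\pi}\le\frac{[\Gamma:H]\dim\xi}{\dim\sigma}.$$
So $w(\tau)\ge\mu_\sigma$, and $c(\pi)=1/\mu_\sigma$. The rest of (ii) is Proposition \ref{finitebound}. Since $(q^t-1)/(q^d-1)>q$, the first assertion of the theorem follows.
\end{proof}

To realise a given divisor $t$ of $N$ with $[E:F]=N$, let $\zeta$ be a root of unity of order $q^t-1$ and let $\beta^{-N/t}=\zeta\varpi_F$. Then $E=F[\beta]$ has degree $N$ and residue degree $t$. The element $\beta$ is minimal over $F$, so it defines a simple stratum on $V=E$ \cite{bk}(1.4.15).

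\begin{proof}[Proof of Corollary \ref{many}] By the Plancherel formula, the numbers $w(\tau)$ attached to the supercuspidal inertial classes add up to $1$. Unless $\tau$ is one of the $\tau_\pi$, each of them is at most $1/q$.
\end{proof}

\section{Modular coefficients}\label{mod}
Representations are now over an algebraically closed field $R$ of characteristic $\ell\ne0,p$. Simple characters over $R$ are obtained from the complex ones by identifying roots of unity of $p$-power order. So Lemmas \ref{decomp}, \ref{meet} and \ref{central} remain true. We use the following results.
\begin{itemize}
\item[(M1)] Every irreducible cuspidal $\pi$ is compactly induced from an extension to $E^\times J$ of some $\lambda=\kappa\otimes\sigma$ as in section \ref{sc}, and every such $\lambda$ arises. For $\pi'$ irreducible, $\Hom_J(\lambda,\pi')\neq0$ if and only if $\pi'\in\Ip$. See \cite{vig} Chapter III and \cite{ms1}\S\S2--3.
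\item[(M2)] If $\pi'$ is irreducible and cuspidal, then $\cF(\pi')^{\cU}=0$ for the unipotent radical $\cU$ of every proper parabolic subgroup of $\Gamma$. See \cite{ms1}\S5.
\item[(M3)] An irreducible representation of $G$ has a unique supercuspidal support. See \cite{ms2} Th\'eor\`eme 8.16.
\end{itemize}

\begin{lem}\label{irred} Let $x\in\Theta$. Suppose that $\Lambda=L_0$, or that $n=1$ and $L_1\subseteq\Lambda$. Then $\tau_x=\Ind_{J\cap K}^K\lambda$ is irreducible.
\end{lem}
\begin{proof} In both cases $J^1\subseteq K$, the restriction of $\lambda$ to $J\cap K$ is irreducible, and the intertwining of $\theta$ in $K$ is $J\cap K$. So the $\theta$-eigenspace of $\tau_x$ is $\lambda$, and it generates $\tau_x$. A non-zero subrepresentation maps onto $\lambda$ by Frobenius reciprocity. As $H^1$ is a pro-$p$ group, it contains $\theta$, and so it is all of $\tau_x$.
\end{proof}

In particular $\tau_\pi$ is irreducible, and it is a type by (M1). Now let $\tau$ be any type for $\Ip$, and put $X=\cInd_K^G\tau$. This representation is finitely generated, and its irreducible quotients lie in $\Ip$. By \eqref{mackey} we may choose $x=(\cL,\theta)\in\Theta$ with $\Hom_{J\cap K}(\tau,\lambda)\neq0$.

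\begin{lem}\label{modB} The pair $x$ does not have property (B). If $n=1$, then $L_1\subseteq\Lambda$.
\end{lem}
\begin{proof} The $\theta$-eigenspace generates $X$, since otherwise $X$ would have an irreducible quotient not containing $\theta$. So $X$ is a quotient of a sum of copies of $\cInd_{H^1}^G\theta$, and every character of $H^1$ occurring in $X$ intertwines with $\theta$. On the other hand $X|_{H^1}$ contains $\Ind_{H^1\cap K}^{H^1}\tau$, and hence every character which agrees with $\theta$ on $H^1\cap K$.

Suppose that one of the assertions fails. Then $E\neq F$ and $L_1\not\subseteq\Lambda$. By Lemma \ref{meet}, we get a contradiction if we find $y$ with $\theta_y=\theta$ on $H^1\cap K$ and $\phi_y\ne\phi_\delta$. Let $i\ge1$ be least with $W_i\neq V_i$, and choose $0\neq v\in W_{i-1}$. Choose a non-zero $k_\gamma$-linear form $\zeta$ on $V_i$ such that $\bar\psi\circ\zeta$ is trivial on $W_i$. Put $y_i=\delta_i+\zeta(\cdot)v$, and $y_l=\delta_l$ for $l\not\equiv i\pmod m$. If $u\in H^1\cap K$, then $u-1$ maps $W_{i-1}$ into $W_i$. So $\theta_y(u)=\theta(u)$ by \eqref{pairing}.

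With $Y=Y_i(\delta)$, we have $Y_i(y)=Y+\zeta(\cdot)v'$, where $v'\neq0$ does not depend on $\zeta$. Therefore
$$\phi_y(T)=\phi_\delta(T)\Big(1-\sum_{j\ge0}\zeta(Y^jv')T^{-j-1}\Big).$$
By Lemma \ref{central}, $\phi_y\neq\phi_\delta$ as soon as $\zeta(k_Ev')\neq0$. If $n=1$ this is automatic. If $x$ has property (B), then $W_i=0$, so we may choose $\zeta$ with $\zeta(v')\ne0$.
\end{proof}

\begin{lem}\label{modA} If $n>1$, then $x$ does not have property (A).
\end{lem}
\begin{proof} Suppose that it does, and define $H$ and $J'$ as in section \ref{secA}. We first find a proper parabolic subgroup of $\Gamma$ whose unipotent radical $\cU$ satisfies $\cU\cap H=1$. If $H$ lies in a proper parabolic subgroup, take an opposite one. Otherwise the proof of Proposition \ref{finitebound} gives an $H$-stable $k$-subspace $W'$ which spans $k_E^n$ and has at most $q^{t/2}\le|k_E|^{n-1}$ elements. So some $k_E$-line $D$ has $D\cap W'=0$. Take the stabiliser of $D$. If $u\in\cU\cap H$, then $(u-1)W'\subseteq D\cap W'=0$, and so $u=1$.

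Put $X'=\Ind_{J\cap K}^{J'}\tau$. It contains $\theta$, so $\xi=\Hom_{J^1}(\kappa,X')$ is a non-zero representation of $H$. Since $X|_J$ contains $\Ind_{J'}^JX'$, the representation $\cF(X)$ contains $\Ind_H^\Gamma\xi$. Hence there is a non-zero $\alpha\in\cF(X)^{\cU}$. The subrepresentation of $X$ generated by the image of $\alpha$ has an irreducible quotient, in which $\alpha$ survives. By (M2) this quotient is not cuspidal. So $X$ has a non-zero Jacquet module for some maximal parabolic subgroup. That module is finitely generated, so it has an irreducible quotient $\rho_1\otimes\rho_2$.

It follows that $\tau$ embeds in the parabolically induced representation $\rho_1\times\rho_2$. Then it embeds in $\rho_1\chi\times\rho_2$ for every unramified character $\chi$, since the restriction to $K$ is independent of $\chi$. The image of $X$ in $\rho_1\chi\times\rho_2$ has an irreducible quotient $\pi\chi'$, with $\chi'$ unramified. By (M3), the supercuspidal supports satisfy
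$$\mathrm{sc}(\rho_1)\chi+\mathrm{sc}(\rho_2)=\mathrm{sc}(\pi)\chi'.$$
Only finitely many unramified characters take one given supercuspidal representation to another, as central characters show. A member of $\mathrm{sc}(\rho_2)$ therefore confines $\chi'$ to a finite set, and a member of $\mathrm{sc}(\rho_1)$ then confines $\chi$ to a finite set. But $R^\times$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}] If $n>1$, then $x$ is not outer, by Lemmas \ref{modB} and \ref{modA}. So $\tau\cong\tau_\pi$, which proves (i).

Let $n=1$. Then $\Gamma=k_E^\times$, and the intertwining of $\theta$ is $E^\times J$. By Lemmas \ref{irred} and \ref{modB}, every type is $\tau_x$ for some $x$ with $L_1\subseteq\Lambda\subseteq L_0$. For any such $x$, let $H$ be the stabiliser of $W_0$ in $k_E^\times$. For $\pi'$ irreducible,
$$\Hom_K(\tau_x,\pi')=\Hom_J(\lambda\otimes R[k_E^\times/H],\pi').$$
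If $k_E^\times/H$ is an $\ell$-group, then all composition factors of $\lambda\otimes R[k_E^\times/H]$ are isomorphic to $\lambda$. So $\tau_x$ is a type, by (M1). Otherwise this module has a quotient $\lambda\otimes\chi$, with $\chi$ a non-trivial character of $k_E^\times$. By (M1), $\tau_x$ then occurs in a cuspidal representation containing $\lambda\otimes\chi$. That representation is not in $\Ip$, because the $\theta$-eigenspace of $\pi$ is $\lambda$, and $\lambda\otimes\chi\not\cong\lambda$ as $\lambda|_{J^1}$ is irreducible. So $\tau_x$ is not a type.

If $\tau_x\cong\tau_{x'}$, then $x'$ meets a $K$-conjugate of $x$. It equals that conjugate, since the intertwining of $\theta$ is the stabiliser of $x$. The $K$-orbits of the pairs in question correspond to the $E^\times J$-orbits of lattices lying between consecutive members of $\cL$. These correspond to the $k_E^\times$-orbits of non-zero $k$-subspaces of $V_0\cong k_E$. This proves (ii).

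Finally, the subspace $k_E$ gives $\tau_\pi$. The stabilisers of the other non-zero subspaces are exactly the multiplicative groups of the proper subfields of $k_E$ containing $k$. This gives the last assertion.
\end{proof}

\end{document}
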